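\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{mdframed}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\reldist}{\mathsf{rel}\text{-}\mathsf{dist}}
\newcommand{\SAMP}{\mathrm{Samp}}
\newcommand{\MQ}{\mathrm{MQ}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\leaf}{\mathrm{leaf}}
\newcommand{\Dyes}{\mathcal{D}_{\mathrm{yes}}}
\newcommand{\Dno}{\mathcal{D}_{\mathrm{no}}}
\newcommand{\bA}{\bm{A}}
\newcommand{\bB}{\bm{B}}
\newcommand{\bS}{\bm{S}}
\newcommand{\bs}{\bm{s}}

\title{A short proof of tight bounds for\\ relative-error monotonicity testing}
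\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, De, Huang, Li, Nadimpalli, Servedio and Yang showed that a Boolean function with $N$ satisfying assignments can be tested for monotonicity, with relative error $\eps$, using $O(\log(N)/\eps)$ samples and queries. They also proved lower bounds of $\tilde\Omega(\log N)$ for non-adaptive testers and $\tilde\Omega((\log N)^{2/3})$ for adaptive ones, and later work raised the exponent $2/3$ to any constant below $1$. All of these lower bounds come from a detailed analysis of random Talagrand-type formulas.

We replace those formulas by one explicit family of functions built from two parities, and the analysis by a little linear algebra over $\F_2$. This gives the optimal bound $\Omega(\log N)$ for adaptive two-sided testers at relative distance $1/100$, which implies all of the lower bounds above. We also shorten the proof of the upper bound. The proofs are self-contained.
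\end{abstract}

\tableofcontents

\section{Introduction}

Monotonicity has been a benchmark problem in Boolean function property testing since the work of Goldreich et al.~\cite{GGLRS}. In the standard model, where distance is a fraction of the whole cube $\zo^n$, its query complexity at constant distance is now known to be roughly $\sqrt n$ \cite{KMS18,CCCPS}. This paper is about the same problem in the relative-error model of Chen et al.~\cite{CDH}. We give short proofs of the three main theorems of that work, and our single lower bound is stronger than both of theirs.

\medskip
\noindent\textbf{Relative-error property testing.}
In this model, errors are counted against the \emph{sparsity} $N=|f^{-1}(1)|$ of the function under test:
\[
\reldist(f,g):=\frac{|f^{-1}(1)\,\triangle\, g^{-1}(1)|}{|f^{-1}(1)|}.
\]
A tester may evaluate $f$ at points of its choice through an oracle $\MQ(f)$. It may also draw independent uniform elements of $f^{-1}(1)$ from an oracle $\SAMP(f)$.

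\medskip
\noindent\textbf{Motivation.}
Most of the technical work in \cite{CDH} goes into its two lower bounds. Each has its own random formula, with exponentially many terms, and each proof keeps a record of what the tester has learned about every term. For adaptive testers, that record must be controlled query by query. The improved bound of \cite{CCCPS} uses a deeper formula and adds an induction over its levels. We show that in the relative-error model all of this can be avoided.

\subsection{Our results}

We first reprove the upper bound of \cite{CDH}.

\begin{theorem}[Testing algorithm]\label{thm:upper}
Monotonicity has a one-sided adaptive $\eps$-relative-error tester that is not told $N=|f^{-1}(1)|$ and has the following property. For every $\delta\in(0,1/2]$, the number of calls it makes to $\SAMP(f)$ and $\MQ(f)$ is $O(\log(1/\delta)/\eps+\log(N)/\eps)$ with probability at least $1-\delta$.
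\end{theorem}

Our main contribution is a short proof of the following bound, which shows that Theorem~\ref{thm:upper} is optimal for small constant $\eps$.

\begin{theorem}[Adaptive lower bound]\label{thm:lower}
Fix a constant $\alpha_0\in(0,1)$ and let $N\le 2^{\alpha_0 n}$. Suppose that $f:\zo^n\to\zo$ is promised to satisfy $N/2\le |f^{-1}(1)|\le N$. Every two-sided adaptive algorithm that tests whether $f$ is monotone or has relative distance at least $1/100$ from every monotone function makes $\Omega(\log N)$ oracle calls.
\end{theorem}

The lower bounds of \cite{CDH} are $\tilde\Omega(\log N)$ for non-adaptive testers and $\tilde\Omega((\log N)^{2/3})$ for adaptive testers. They are stated for the same range of $N$, under the promise $|f^{-1}(1)|=\Theta(N)$, and at a constant distance that may depend on $\alpha_0$. Theorem~\ref{thm:lower} therefore contains both. The best adaptive bound that we know of before this work is $\tilde\Omega((\log N)^{1-c})$ for any constant $c>0$, at a distance that shrinks with $c$ \cite{CCCPS}. Theorem~\ref{thm:lower} contains that bound as well.

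\subsection{Technical overview}

\paragraph{Upper bound.}
As in \cite{CDH}, the tester checks random upward edges from random satisfying assignments. If most satisfying assignments have at most $d$ zeros, then $O(d/\eps)$ checks suffice, and a few samples supply such a $d$. To keep $d$ small, we query one random point above the sample with $d$ zeros. The tester continues only if the answer is $1$, which has probability at most $N/2^d$. This gives the tail bound for every $\delta$ at once, and the soundness proof never has to compare $d$ with $\log N$.

\paragraph{Lower bound.}
For $A\subseteq[m]$, let $\chi_A(x)\in\zo$ be the parity of the bits of $x$ indexed by $A$. Blais, Brody and Matulef \cite{BBM12} used, up to normalization, the integer-valued function
\[
|x|+\chi_A(x)+\chi_B(x),
\]
where $|x|$ is the Hamming weight. If $A$ and $B$ are disjoint, it is monotone: raising a bit gains $1$ and changes at most one parity. If $i\in A\cap B$, raising $x_i$ can gain $1$ and lose $2$.

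We make this function Boolean by comparing it with a threshold. Only the violations between two adjacent layers survive, and these are a vanishing fraction of the cube. But as \cite{CDH} observed, two layers well above the middle hold a constant fraction of all the points at or above them. So the surviving violations are enough for constant \emph{relative} distance. We make one more change: each parity selects one of two extra input bits, and the selected bit enters the sum. The violations can then be counted exactly, the sparsity does not depend on $(A,B)$, and a sample is as easy to simulate as a query.

It remains to show that deciding whether $A\cap B=\emptyset$ takes $\Omega(m)$ queries of the form $x\mapsto(\chi_A(x),\chi_B(x))$. An algorithm can notice a common element $s$ only if some XOR of its queries, viewed as a set, contains $s$ and lies inside $A$. A depth-$q$ decision tree has at most $8^q$ such XORs over all its branches, and a set of size $t$ lies inside a random $A$ with probability $2^{-t}$. It follows that only $O(q)$ positions of $s$ can be noticed on average. Since we count over all branches, adaptivity needs no separate treatment.

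\subsection{Related work}

The hard instances of \cite{CDH} adapt the Talagrand-type constructions of Belovs and Blais \cite{BB16} and of Chen, Waingarten and Xie \cite{CWX17}. Chen, Chen, Cui, Pires and Stockwell \cite{CCCPS} extended these to many levels. Like ours, their no-instances hide all violations in a single secret direction. Their relative-error bound also covers unateness, which was first studied in this model in \cite{CPP}, and so does ours (Remark~\ref{rem:unate}).

Several of our ingredients are borrowed. The two-parity function and its link to set disjointness are from \cite{BBM12}, where they give a lower bound of $\Omega(\min\{n,|R|^2\})$ for functions with range $R$. That bound is trivial for Boolean functions. The use of two off-center layers and the outline of the tester are from \cite{CDH}. Lemma~\ref{lem:edges} and its proof by sorting are from \cite{GGLRS}. Lemma~\ref{lem:parity} also follows, up to the constant, from the communication lower bound for disjointness \cite{KS92,Raz92}, and planting one common element is the usual hard distribution in that setting. We do not use the communication bound, because the case we need has a much easier direct proof.

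\subsection{Future work}

Two layers hold only an $O(1/\sqrt n)$ fraction of the cube, so our construction says nothing about the standard model at constant distance. It would be interesting to have an equally short proof of the standard-model bound of \cite{CCCPS}. We have also not pursued the dependence of the lower bound on $\eps$. For large ranges, Brody and Hatami \cite{BH13} gained a factor of $1/\eps$ by combining many copies of the function of \cite{BBM12}.

\section{Preliminaries}

Logarithms are in base $2$. We identify a string in $\zo^m$ with a subset of $[m]$ and with a vector in $\F_2^m$, and we write $\oplus$ for vector addition. Thus $\chi_A(x)$ is the inner product of $A$ and $x$ over $\F_2$. For subspaces $U,V\subseteq\F_2^m$ we use the elementary identity $(U\cap V)^\perp=U^\perp+V^\perp$.

We write $x\preceq x'$ if $x_i\le x'_i$ for all $i$. An \emph{edge in direction $i$} is a pair $x\preceq x'$ that differ exactly in coordinate $i$. It is \emph{violating} for $f$ if $f(x)=1$ and $f(x')=0$. A function is monotone if and only if it has no violating edge. As in \cite{CDH}, we assume that the function under test is not identically $0$, since otherwise the sampling oracle reveals this at once.

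\begin{definition}[Relative-error testing \cite{CDH}]
Let $\eps\in(0,1]$. We call $f$ \emph{$\eps$-far} if $\reldist(f,g)\ge\eps$ for every monotone $g$. An \emph{$\eps$-relative-error tester} for monotonicity uses $\SAMP(f)$ and $\MQ(f)$ to accept each monotone $f$, and to reject each $\eps$-far $f$, with probability at least $2/3$. It is \emph{one-sided} if it never rejects a monotone function. It is \emph{non-adaptive} if its calls to $\MQ(f)$ can all be made in one round after the samples are drawn.
\end{definition}

\section{An algorithm for relative-error monotonicity testing}

In this section we prove Theorem~\ref{thm:upper}. We need one classical lemma, whose proof we include.

\begin{lemma}[\cite{GGLRS}]\label{lem:edges}
A function $f:\zo^n\to\zo$ with $\nu$ violating edges can be made monotone by changing at most $2\nu$ of its values.
\end{lemma}

\begin{proof}
To \emph{sort} in direction $i$, swap the two values on each violating edge in that direction. This removes all violations in direction $i$, at a cost of two changes each. We claim that it does not increase the number of violations in any direction $j\ne i$. Sorting in directions $1,\dots,n$ in turn then proves the lemma.

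Consider a square spanned by directions $i$ and $j$. Let $a$ and $b$ be the numbers of ones on its sides $x_j=0$ and $x_j=1$. Sorting preserves $a$ and $b$. Before sorting, the square has at least $\max\{a-b,0\}$ violations in direction $j$. Afterwards each of the two sides reads $00$, $01$ or $11$, so it has exactly that many.
\end{proof}

\begin{mdframed}
\begin{center}\textbf{Algorithm 1}: A tester that knows neither $N$ nor $\delta$\end{center}
\textbf{Input}: $n$, $\eps$, and the oracles $\SAMP(f)$ and $\MQ(f)$.
\begin{enumerate}
\item Draw $\lceil 4/\eps\rceil$ samples. Let $u$ be one with the most zeros, and let $d$ be its number of zeros.
\item Query $f$ at one uniformly random point $u'\succeq u$. Reject if $f(u')=0$.
\item Repeat $\lceil 8d/\eps\rceil$ times: draw a sample and, unless it is $1^n$, change a uniformly random one of its zeros to $1$ and query the result. Reject if the answer is $0$.
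\item Accept.
\end{enumerate}
\end{mdframed}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The algorithm rejects only when it finds a $0$ of $f$ above a $1$, so it is one-sided.

There are $2^d$ points $u'\succeq u$, and at most $N$ of them satisfy $f$. So the probability of reaching Step~3 with $d>\log(N/\delta)$ is at most $\delta$. Outside this event, the number of oracle calls is at most $\lceil 4/\eps\rceil+1+2\lceil 8\log(N/\delta)/\eps\rceil$, as required.

Now let $f$ be $\eps$-far, and list $f^{-1}(1)$ in order of decreasing number of zeros. Step~1 misses the first $\lceil \eps N/2\rceil$ points of the list with probability at most $(1-\eps/2)^{4/\eps}\le e^{-2}$. Suppose that it hits one. Then fewer than $\eps N/2$ satisfying assignments have more than $d$ zeros. Let $f'$ be $f$ with these points set to $0$. It differs from every monotone function on more than $\eps N/2$ points, so by Lemma~\ref{lem:edges} it has more than $\eps N/4$ violating edges.

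The lower endpoint of each such edge has between $1$ and $d$ zeros. Hence $f$ and $f'$ agree on both endpoints, and each round of Step~3 picks the edge with probability at least $1/(Nd)$. So each round rejects with probability at least $\eps/(4d)$, and all rounds pass with probability at most $e^{-2}$. In total, $f$ is accepted with probability at most $2e^{-2}<1/3$.
\end{proof}

\begin{remark}
If an upper bound $N'\ge\max\{N,2\}$ is given, replace Step~2 by ``reject if $2^d>N'$.'' This never rejects a monotone function, and the soundness proof is unchanged. The result is a non-adaptive tester with $O(\log(N')/\eps)$ calls in the worst case, which recovers the known-sparsity result of \cite{CDH}.
\end{remark}

\section{A two-sided adaptive lower bound}

In this section we prove the following explicit form of Theorem~\ref{thm:lower}.

\begin{theorem}\label{thm:explicit}
Let $k\ge1$ be an integer with $2^{3k+4}\le N\le 2^{n-3k-4}$. Every $(1/100)$-relative-error tester for monotonicity of functions $f:\zo^n\to\zo$ with $N/2\le|f^{-1}(1)|\le N$ makes at least $k/12$ oracle calls in the worst case.
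\end{theorem}

To deduce Theorem~\ref{thm:lower}, note that $N\le 2^{\alpha_0n}$ gives $\min\{\log N,\,n-\log N\}\ge(1-\alpha_0)\log N$. So for large $N$ we may take $k=\lfloor((1-\alpha_0)\log N-4)/3\rfloor=\Omega(\log N)$.

\subsection{The hard instances: Two-parity functions}

Put $m=3k$ and $r=n-m-4$. Write a point of $\zo^n$ as $(x,y,z,w)$, where $x\in\zo^m$, $y=(y_0,y_1)$, $z=(z_0,z_1)$ and $w\in\zo^r$.

The block $w$ is padding that sets the sparsity. Let $K$ be the number of triples $(x,y,z)$ with $|x|+y_0+z_0\ge 2k+2$. Then $1\le K\le 2^{m+4}\le N\le 2^r$. So we can let $W$ consist of the $\lfloor N/K\rfloor$ strings of largest weight in $\zo^r$, with ties broken arbitrarily. The set $W$ is closed upwards, and $N/2\le K|W|\le N$.

For $A,B\subseteq[m]$, define
\begin{equation}\label{eq:f}
f_{A,B}(x,y,z,w)=1\quad\Longleftrightarrow\quad |x|+y_{\chi_A(x)}+z_{\chi_B(x)}\ge 2k+2\ \text{ and }\ w\in W.
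\end{equation}
A \emph{parity query} to $(A,B)$ names a string $x\in\zo^m$ and receives the pair $(\chi_A(x),\chi_B(x))$.

\begin{lemma}\label{lem:simulate}
Every $f_{A,B}$ has exactly $K|W|$ satisfying assignments. A call to $\MQ(f_{A,B})$ or to $\SAMP(f_{A,B})$ can be simulated exactly with one parity query.
\end{lemma}

\begin{proof}
For $\MQ$ this is clear from \eqref{eq:f}. Let $\pi$ be the permutation of $\zo^n$ that swaps $y_0$ with $y_1$ when $\chi_A(x)=1$, and swaps $z_0$ with $z_1$ when $\chi_B(x)=1$. Then $f_{A,B}\circ\pi=f_{\emptyset,\emptyset}$. So $\pi$ maps the known set $f_{\emptyset,\emptyset}^{-1}(1)$, which has size $K|W|$, bijectively onto $f_{A,B}^{-1}(1)$. To produce a sample, draw a uniform point of the known set and apply $\pi$, which takes one parity query.
\end{proof}

\begin{lemma}\label{lem:gap}
If $A\cap B=\emptyset$, then $f_{A,B}$ is monotone. Otherwise it is $(1/96)$-far.
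\end{lemma}

\begin{proof}
Raising a bit of $y$, $z$ or $w$ never decreases $f_{A,B}$. If $A\cap B=\emptyset$, raising a bit of $x$ adds $1$ to $|x|$ and changes at most one of $y_{\chi_A(x)}$ and $z_{\chi_B(x)}$, so the sum in \eqref{eq:f} does not decrease.

Now let $i\in A\cap B$. Take any $w\in W$ and any $x$ with $|x|=2k$ and $x_i=0$. Let $y$ have its only $1$ in position $\chi_A(x)$, and let $z$ have its only $1$ in position $\chi_B(x)$. The sum in \eqref{eq:f} is then $2k+2$. Raising $x_i$ flips both parities, so the sum drops to $2k+1$. This gives $\frac13\binom{3k}{k}|W|$ violating edges. They all have direction $i$, so they are disjoint, and a monotone function must differ from $f_{A,B}$ on an endpoint of each.

Since $\binom{3k}{j-1}\le\frac12\binom{3k}{j}$ for $1\le j\le k$, we have $K\le16\sum_{j\le k}\binom{3k}{j}\le32\binom{3k}{k}$. So the number of these edges is at least $K|W|/96$.
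\end{proof}

By these two lemmas, a tester as in Theorem~\ref{thm:explicit} that makes $q$ oracle calls can be used to decide whether $A\cap B=\emptyset$ with $q$ parity queries. Theorem~\ref{thm:explicit} thus follows from the next lemma.

\begin{lemma}\label{lem:parity}
Suppose that a randomized adaptive algorithm makes at most $q$ parity queries to $(A,B)$ and, for all $A,B\subseteq[m]$, decides whether $A\cap B=\emptyset$ with probability at least $2/3$. Then $q\ge m/36$.
\end{lemma}

\begin{remark}\label{rem:unate}
The same bound holds for testing \emph{unateness}, the property of being non-decreasing or non-increasing in each variable. Complement $y$ and $z$ in the proof of Lemma~\ref{lem:gap}. This gives equally many edges in direction $i$ along which the sum rises from $2k$ to $2k+3$, so that $f_{A,B}$ rises from $0$ to $1$. A unate function must differ from $f_{A,B}$ on every edge of one of the two families. Hence $f_{A,B}$ has relative distance at least $1/96$ from every unate function when $A\cap B\neq\emptyset$.
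\end{remark}

\subsection{\texorpdfstring{Distributions $\Dyes$ and $\Dno$, and the proof of Lemma~\ref{lem:parity}}{The two distributions and the proof of the main lemma}}

Let $\bA$ be a uniform subset of $[m]$, let $\bB$ be a uniform subset of $[m]\setminus\bA$, and let $\bs\in[m]$ be uniform and independent of both. The event $\bs\in\bA$ has probability $1/2$. Conditioned on this event, let $\Dyes$ be the distribution of the disjoint pair $(\bA,\bB)$, and let $\Dno$ be the distribution of the intersecting pair $(\bA,\bB\cup\{\bs\})$.

Say that the algorithm accepts when it answers ``disjoint.'' By averaging, we can fix its coins to get a deterministic algorithm $\ALG$ with
\begin{equation}\label{eq:advantage}
\Pr_{\Dyes}[\ALG\text{ accepts}]-\Pr_{\Dno}[\ALG\text{ accepts}]\ge 1/3.
\end{equation}
This is a decision tree of depth at most $q$ with at most $4^q$ leaves. Write $\leaf(A,B)$ for the leaf reached on $(A,B)$.

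\begin{definition}
For a leaf $\ell$, let $V_\ell\subseteq\F_2^m$ be the span of the queries on the path to $\ell$. For $A\subseteq[m]$, let $U_A$ be the subspace of all subsets of $A$. The \emph{exposed set} $S(A,\ell)\subseteq[m]$ is the union of the sets in $U_A\cap V_\ell$.
\end{definition}

Lemma~\ref{lem:parity} follows from two claims: a leaf cannot notice a common element outside its exposed set, and exposed sets are small.

\begin{claim}\label{claim:same}
Fix $A$, a leaf $\ell$, and $s\in A\setminus S(A,\ell)$. For a uniform $\bB\subseteq[m]\setminus A$,
\[
\Pr[\leaf(A,\bB)=\ell]=\Pr[\leaf(A,\bB\cup\{s\})=\ell].
\]
\end{claim}

\begin{claim}\label{claim:small}
For a uniform $\bA\subseteq[m]$, we have $\E\big[\max_\ell|S(\bA,\ell)|\big]\le 6q$.
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:parity} assuming Claims~\ref{claim:same} and~\ref{claim:small}]
Fix $A$ and $s\in A$, and write each acceptance probability as a sum over accepting leaves. By Claim~\ref{claim:same}, the leaves $\ell$ with $s\notin S(A,\ell)$ cancel, so
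\[
\Pr_{\bB}[\ALG\text{ accepts }(A,\bB)]-\Pr_{\bB}[\ALG\text{ accepts }(A,\bB\cup\{s\})]
\le\Pr_{\bB}\big[s\in S(A,\leaf(A,\bB))\big].
\]
Let $\bS=S(\bA,\leaf(\bA,\bB))$, which is independent of $\bs$ before we condition. Average the last inequality over $(\bA,\bs)$ conditioned on $\bs\in\bA$. With \eqref{eq:advantage} and Claim~\ref{claim:small}, this gives
\[
\frac13\le\Pr[\bs\in\bS\mid\bs\in\bA]\le2\Pr[\bs\in\bS]=\frac{2\E[|\bS|]}{m}\le\frac{12q}{m}.\qedhere
\]
\end{proof}

\subsection{Proofs of the two claims}

\begin{proof}[Proof of Claim~\ref{claim:same}]
No set in $U_A\cap V_\ell$ contains $s$, so
\[
\{s\}\in(U_A\cap V_\ell)^\perp=U_A^\perp+V_\ell^\perp .
\]
The space $U_A^\perp$ consists of the subsets of $[m]\setminus A$. Hence there is a set $C\subseteq[m]\setminus A$ with $\{s\}\oplus C\in V_\ell^\perp$. For every $B\subseteq[m]\setminus A$, the parities $\chi_{B\cup\{s\}}$ and $\chi_{B\oplus C}$ then agree on all queries on the path to $\ell$. So $(A,B\cup\{s\})$ reaches $\ell$ if and only if $(A,B\oplus C)$ does. Finally, $\bB\oplus C$ has the same distribution as $\bB$.
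\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:small}]
Let $\mathcal V=\bigcup_\ell V_\ell$, so that $|\mathcal V|\le4^q\cdot2^q=8^q$. Let $t(A)$ be the largest size of a set $v\in\mathcal V$ with $v\subseteq A$ (the empty set always qualifies). A uniform element of the subspace $U_A\cap V_\ell$ contains each element of $S(A,\ell)$ with probability $1/2$. Its expected size is therefore $|S(A,\ell)|/2$, and so $|S(A,\ell)|\le2t(A)$ for every $\ell$. By Jensen's inequality,
\[
2^{\E[t(\bA)]}\le\E\big[2^{t(\bA)}\big]\le\sum_{v\in\mathcal V}2^{|v|}\Pr[v\subseteq\bA]=|\mathcal V|\le8^q .
\]
Thus $\E[t(\bA)]\le3q$, and the claim follows.
\end{proof}

\begin{thebibliography}{GGLRS00}

\bibitem[BB16]{BB16}
A.~Belovs and E.~Blais.
A polynomial lower bound for testing monotonicity.
In \emph{STOC}, 2016. arXiv:1511.05053.

\bibitem[BBM12]{BBM12}
E.~Blais, J.~Brody, and K.~Matulef.
Property testing lower bounds via communication complexity.
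\emph{Computational Complexity}, 21(2):311--358, 2012.

\bibitem[BH13]{BH13}
J.~Brody and P.~Hatami.
Distance-sensitive property testing lower bounds.
arXiv:1304.6685, 2013.

\bibitem[CCC+25]{CCCPS}
M.~Chen, X.~Chen, H.~Cui, W.~Pires, and J.~Stockwell.
Boolean function monotonicity testing requires (almost) $n^{1/2}$ queries.
arXiv:2511.04558, 2025.

\bibitem[CDH+24]{CDH}
X.~Chen, A.~De, Y.~Huang, Y.~Li, S.~Nadimpalli, R.~A.~Servedio, and T.~Yang.
Relative-error monotonicity testing.
arXiv:2410.09235, 2024.

\bibitem[CPP+26]{CPP}
X.~Chen, D.~Palit, K.~Peshawaria, W.~Pires, R.~A.~Servedio, and Y.~Zhang.
Relative-error unateness testing.
In \emph{ICALP}, 2026. arXiv:2510.21589.

\bibitem[CWX17]{CWX17}
X.~Chen, E.~Waingarten, and J.~Xie.
Beyond Talagrand functions: new lower bounds for testing monotonicity and unateness.
In \emph{STOC}, pages 523--536, 2017.

\bibitem[GGLRS00]{GGLRS}
O.~Goldreich, S.~Goldwasser, E.~Lehman, D.~Ron, and A.~Samorodnitsky.
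Testing monotonicity.
\emph{Combinatorica}, 20(3):301--337, 2000.

\bibitem[KMS18]{KMS18}
S.~Khot, D.~Minzer, and M.~Safra.
On monotonicity testing and Boolean isoperimetric-type theorems.
\emph{SIAM Journal on Computing}, 47(6):2238--2276, 2018.

\bibitem[KS92]{KS92}
B.~Kalyanasundaram and G.~Schnitger.
The probabilistic communication complexity of set intersection.
\emph{SIAM Journal on Discrete Mathematics}, 5(4):545--557, 1992.

\bibitem[Raz92]{Raz92}
A.~A.~Razborov.
On the distributional complexity of disjointness.
\emph{Theoretical Computer Science}, 106(2):385--390, 1992.

\end{thebibliography}

\end{document}
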